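\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{princ}[thm]{Principle}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\Ltwo}{\mathsf{L}_{2}}
\newcommand{\RCAo}{\mathsf{RCA}_{0}^{\omega}}
\newcommand{\ACA}{\mathsf{ACA}_{0}}
\newcommand{\ACAo}{\mathsf{ACA}_{0}^{\omega}}
\newcommand{\ATR}{\mathsf{ATR}_{0}}
\newcommand{\CA}[1]{\Pi^{1}_{#1}\textup{-}\mathsf{CA}_{0}}
\newcommand{\CAo}[1]{\Pi^{1}_{#1}\textup{-}\mathsf{CA}_{0}^{\omega}}
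\newcommand{\DelCA}[1]{\Delta^{1}_{#1}\textup{-}\mathsf{CA}_{0}}
\newcommand{\SAC}[1]{\Sigma^{1}_{#1}\textup{-}\mathsf{AC}_{0}}
\newcommand{\QFAC}{\mathsf{QF}\textup{-}\mathsf{AC}}
\newcommand{\DCA}{\Delta\textup{-}\mathsf{CA}}
\newcommand{\cocode}{\mathsf{cocode}}
\newcommand{\BOOT}{\mathsf{BOOT}}
\newcommand{\ENC}{\mathsf{ENC}^{\omega}}
\newcommand{\opn}{\mathsf{open}}
\newcommand{\UCA}{\mathsf{UCA}}
\newcommand{\Ar}{\mathsf{Ar}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Edge}{\mathsf{Edge}}

\begin{document}
\title[Countable sets and the comprehension hierarchy]{Countable sets and the comprehension hierarchy in Reverse Mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Kohlenbach's higher-order Reverse Mathematics, the principle $\cocode_{0}$ states that a set of reals which injects into $\N$ can be listed as a sequence. Sanders proved it equivalent to versions of the Bolzano--Weierstrass and monotone convergence theorems. All of these are `explosive': together with the Suslin functional, they prove $\CA{2}$. We determine what happens at \emph{every} level of the comprehension hierarchy. For each $k\geq 1$, we axiomatise the second-order consequences of $\CAo{k}+\cocode_{0}$ and show that this system proves exactly the same $\Pi^{1}_{4}$-sentences as $\CA{k+1}$. Nonetheless, it proves $\CA{k+1}$ itself \emph{if and only if} $k=1$. For $k\geq 2$, it does not even prove $\DelCA{k+1}$, while $\CA{k+1}$ remains unprovable after adding quantifier-free countable choice, numerical choice, codes for open sets, and full induction. The countermodels are $\beta$-models, obtained by forcing over $L$.
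\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}
What a third-order theorem says about sets of natural numbers depends on the functionals to which it can be applied. We measure this dependence for the basic theorems about countable sets. Throughout, a set of reals is called \emph{countable} in higher-order arithmetic if it comes with an injection to $\N$; no enumeration is presupposed. Our metatheory is $\ZFC$.

\subsection{Background and motivation}\label{back}
Briefly put, this paper is about the strength of the principle $\cocode_{0}$, according to which countable sets of reals can be enumerated. We first review what is known, while Section \ref{detail} describes our results. Definitions may be found in Section \ref{prelim}.

\smallskip

First of all, Sanders shows in \cite[Theorem 3.16]{count} that the following are equivalent over $\ACAo$:
\begin{itemize}
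\item the principle $\cocode_{0}$,
\item the Bolzano--Weierstrass theorem $\mathsf{BW}_{0}^{[0,1]}$ for countable sets,
\item the monotone convergence theorem $\mathsf{MCT}_{0}^{\mathsf{net}}$ for nets with countable index sets,
\item the comprehension principle $\BOOT^{-}_{C}$,
\item the Cantor--Bernstein theorem for $\N$ together with $\cocode_{1}$.
\end{itemize}
Normann and Sanders have since added many theorems to this list (\cite{robust}). Whatever we prove about $\cocode_{0}$ applies to all its equivalents.

\smallskip

Secondly, these theorems are \emph{explosive}. Over $\RCAo$, the principle $\cocode_{0}$ has no new second-order consequences, whereas in the presence of the Suslin functional, \cite[Corollary 3.17]{count}, which builds on \cite{uncount}, yields
\begin{equation}\label{boom}\tag{\textsf{E}}
\CAo{1}+\cocode_{0}\vdash \CA{2}.
\end{equation}

Thirdly, the level below \eqref{boom} is by now understood. Hunter's term models (\cite{hunter}) show that $\ACAo+\cocode_{0}$ is a conservative extension of $\ATR$ (\cite[Remark 1.7]{rep}). Sanders and Taranovsky obtain the same for $\ACAo+\ENC+\QFAC^{0,1}$, where $\ENC$ is a numerical choice principle that implies $\cocode_{0}$ (\cite[Theorems 2.4 and 2.5]{tara}). The coding principle $\opn$ behaves in the same way (see \cite[\S2]{nonrobust}).

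\smallskip

Finally, we know of no corresponding results for $\cocode_{0}$ above \eqref{boom}. It is immediate that $\CAo{k}+\BOOT$ proves $\CA{k+1}$ for every $k$. However, $\cocode_{0}$ only supplies the instances of $\BOOT$ with \emph{unique} witnesses. For $k=1$, Kond\^o's uniformisation theorem makes this restriction harmless, but $\ZFC$ proves no such theorem for $k\geq 2$.

\subsection{Explosions and Reverse Mathematics}\label{detail}
For $k\geq 1$, let $\T_{k}$ be the system $\CAo{k}+\cocode_{0}$. The above suggests four questions.
\begin{enumerate}
\item[(Q0)] What are the second-order consequences of $\T_{k}$?
\item[(Q1)] Does $\cocode_{0}$ increase logical strength at every level, and by how much?
\item[(Q2)] For which $k$ does $\T_{k}$ prove $\CA{k+1}$?
\item[(Q3)] Does enough conventional comprehension close the gap between $\cocode_{0}$ and $\BOOT$?
\end{enumerate}
Our answers are collected in Theorem \ref{main} and Corollary \ref{ztwo}.

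\smallskip

Regarding (Q0), these consequences are axiomatised by a scheme $\UCA_{k}$ of comprehension with unique witnesses. This is an adaptation of Hunter's method, which serves to translate the other questions into second-order arithmetic.

\smallskip

Regarding (Q1), the gain is always exactly one level: $\T_{k}$ and $\CA{k+1}$ have the same $\Pi^{1}_{4}$-theorems. For such sentences, $\cocode_{0}$ is as powerful over $\CAo{k}$ as $\BOOT+\QFAC^{0,1}$.

\smallskip

As to (Q2), the answer is `only for $k=1$'. This is the main part of the paper. By the previous paragraph, the two systems cannot be separated via consistency statements, as one does for $\ATR$ and $\CA{1}$. We use forcing instead. The resulting models also provide a negative answer to (Q3).

\section{Preliminaries}\label{prelim}
We list the required facts about second-order arithmetic in Section \ref{second} and the relevant higher-order axioms in Section \ref{higher}.

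\subsection{Reverse Mathematics}\label{second}
Our reference for Reverse Mathematics (RM hereafter) is \cite{simpson}. In the language $\Ltwo$ of second-order arithmetic, we identify functions with their graphs and write $(W)_{i}$ for the $i$-th column of $W\subseteq\N$. All schemes allow parameters. We write $\M\prec_{k}\M'$ if $\M$ is a substructure of $\M'$ with the same numbers, and the two agree on $\Sigma^{1}_{k}$-formulas with parameters in $\M$. A \emph{$\beta$-model} is an $\omega$-model that is correct about $\Sigma^{1}_{1}$-formulas.

\smallskip

First of all, the following system is modelled on the characterisation of $\ATR$ in \cite[V.5.2]{simpson}.
\begin{defi}
Let $\Ar_{k}$ be the closure of the $\Sigma^{1}_{k}$-formulas under connectives and number quantifiers. The system $\UCA_{k}$ is $\CA{k}$ plus, for all $\varphi\in\Ar_{k}$,
\[
(\forall n)(\exists\text{ at most one }X)\varphi(n,X)\to(\exists Z)(\forall n)\big(n\in Z\leftrightarrow(\exists X)\varphi(n,X)\big).
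\]
\end{defi}
Note that $\CA{k}$ proves comprehension for $\Ar_{k}$: replace the $\Sigma^{1}_{k}$-constituents by the sets they define and use $\ACA$.

\smallskip

Secondly, we use the following results.
\begin{enumerate}
\item[(F1)] $\CA{1}$ proves uniformisation for $\Pi^{1}_{1}$-formulas, and hence for $\Sigma^{1}_{2}$-formulas (\cite[\S VI.2]{simpson}). Moreover, $\CA{2}$ proves $\SAC{2}$, and $\SAC{k+1}$ proves $\CA{k}$ (\cite[\S VII.6]{simpson}).
\item[(F2)] For $k\geq 2$, $\CA{k+1}+\SAC{k+1}$ is $\Pi^{1}_{4}$-conservative over $\CA{k+1}$ (\cite[\S VII.6]{simpson}), and $\SAC{k+1}$ is $\Pi^{1}_{4}$-conservative over $\CA{k}$ (\cite[\S IX.4]{simpson}).
\end{enumerate}

Thirdly, we need the theory of constructibility from \cite[\S VII.4]{simpson}. Let $L(X)$ be the class of subsets of $\N$ constructible from $X$, with canonical ordering $<_{X}$. The formulas `$Y\in L(X)$' and `$Y<_{X}Z$' are $\Sigma^{1}_{2}$, and $\CA{2}$ proves the following.
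\begin{enumerate}
\item[(L1)] We have $X\in L(X)$, and $\Sigma^{1}_{2}$-formulas with parameters in $L(X)$ are absolute for $L(X)$. In particular, $L(X)$ satisfies $\ACA$.
\item[(L2)] The relation $<_{X}$ linearly orders $L(X)$ and has no infinite descending sequence.
\item[(L3)] Each $Y\in L(X)$ has a \emph{listing}, i.e.\ a set $W$ whose columns are exactly the $Z\leq_{X}Y$. The formula `$W$ is a listing of $Y$' is $\Sigma^{1}_{2}$.
\item[(L4)] If some sequence enumerates $L(X)$, then $L(X)$ satisfies every instance of comprehension.
\end{enumerate}
Regarding (L4), $\SAC{2}$ places all terms of the sequence in one level of the constructible hierarchy over $X$. Any set definable over $L(X)$ then belongs to the next level.

\subsection{Some axioms of higher-order arithmetic}\label{higher}
Kohlenbach's base theory $\RCAo$ (\cite{kohl}) is formulated in the language of all finite types. It consists of basic arithmetic, the combinators, the recursor $\mathbf{R}_{0}$ for type $0$, extensionality, quantifier-free induction, and $\QFAC^{1,0}$. Here, $\QFAC^{\sigma,\tau}$ is the axiom of choice for statements $(\forall x^{\sigma})(\exists y^{\tau})A(x,y)$ with $A$ quantifier-free.

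\smallskip

First of all, $\ACAo$ adds Feferman's search operator $\mu^{2}$, or equivalently $\exists^{2}$. The system $\CAo{k}$ further adds a functional $\mathsf{S}^{2}_{k}$ that decides $\Sigma^{1}_{k}$-formulas in normal form with parameters of type at most $1$. We put $\Z_{2}^{\omega}:=\bigcup_{k}\CAo{k}$. In $\CAo{k}$, every $\Ar_{k}$-formula has a characteristic functional. All higher-order systems below contain $\ACAo$, so sets of reals are given by characteristic functions.

\smallskip

Secondly, our object of study is the following principle.
\begin{princ}[$\cocode_{0}$]
If $A\subseteq[0,1]$ is non-empty and some $Y:\R\to\N$ is injective on $A$, then $A$ is the range of a sequence.
\end{princ}
The principle $\cocode_{1}$ is the special case where $Y$ maps $A$ onto $\N$. Next, $\BOOT$ is
\[
(\forall Y^{2})(\exists X\subseteq\N)(\forall n)\big(n\in X\leftrightarrow(\exists f\in\N^{\N})(Y(f,n)=0)\big).
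\]
In $\BOOT_{C}^{-}$, the variable $f$ ranges over $2^{\N}$ and one assumes that each $n$ has at most one witness $f$. We use the equivalence $\cocode_{0}\leftrightarrow\BOOT_{C}^{-}$ from \cite{count} without further mention. The principle $\DCA$ is $\BOOT$ restricted to those formulas $(\exists f)(Y(f,n)=0)$ whose negation is equivalent, for all $n$, to a formula of the same form.

\smallskip

Finally, the following two principles are from \cite{tara} and \cite{open} respectively.
\begin{princ}[$\ENC$]
If $(\forall n)(\exists m)(\forall f\in\N^{\N})(Y(f,n,m)=0)$, then there is $g\in\N^{\N}$ with $(\forall n)(\forall f\in\N^{\N})(Y(f,n,g(n))=0)$.
\end{princ}
\begin{princ}[$\opn$]
Every open subset of $\R$ is the union of a sequence of open intervals.
\end{princ}
We let $\T_{k}^{+}$ be the system $\T_{k}+\QFAC^{0,1}+\ENC+\opn$.

\section{Countable sets and the comprehension hierarchy}
\subsection{Introduction}
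This section is devoted to the proof of the following theorem.
\begin{thm}\label{main}
Let $k\geq 1$.
\begin{enumerate}
\item[(a)] The system $\T_{k}$ is a conservative extension of $\UCA_{k}$, and $\UCA_{1}$ is equivalent to $\CA{2}$.
\item[(b)] The systems $\T_{k}$, $\CA{k+1}$, and $\CAo{k}+\BOOT+\QFAC^{0,1}$ prove the same $\Pi^{1}_{4}$-sentences.
\item[(c)] If $k\geq 2$, then $\T_{k}\nvdash\DelCA{k+1}$ and $\T_{k}^{+}\nvdash\CA{k+1}$. In both cases, there is a countermodel whose second-order part is a $\beta$-model.
\item[(d)] If $k\geq 2$, then some $\Sigma^{1}_{k+2}$-theorem of $\CA{k+1}$ is unprovable in $\T_{k}^{+}$.
\end{enumerate}
\end{thm}
The countermodels in (c) satisfy induction for all formulas, as their numbers are standard. By (d) for $k=2$, one cannot replace $\Pi^{1}_{4}$ by $\Sigma^{1}_{4}$ in (b). We prove (a) in Section \ref{cons}, (b) in Section \ref{every}, and (c) and (d) in Section \ref{force}.

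\subsection{Third-order versus second-order comprehension}\label{cons}
We extend models of $\CA{k}$ to models of $\CAo{k}$. For $\ACA$, this is due to Hunter (\cite[Theorem 2.5]{hunter}), and its use for conservation results follows \cite{rep,tara}. Since we need an explicit description of the type two objects, we give a full proof. It replaces term models by function spaces in the style of Spanier's quasi-topologies (\cite{spanier}).

\smallskip

Fix a model $\M$ of $\CA{k}$, with numbers $N$ and functions $\FF$. A \emph{basic operator} is a map $\Phi:\FF\to\FF$ of the form
\[
\Phi(f)(n)=\text{the least $m$ with $\beta(f,n,m)$, and $0$ if there is none},
\]
where $\beta\in\Ar_{k}$ has parameters in $\M$. Let $\CC$ be the set of finite compositions of basic operators.

\begin{thm}\label{lift}
The model $\M$ is the second-order part of a model $\M^{\omega}$ of $\CAo{k}$ with the following property. Let $\theta(f)$ be a formula with only number quantifiers and with parameters of any type from $\M^{\omega}$. Then there is $\Phi\in\CC$ such that $\theta(f)\leftrightarrow\Phi(f)(0)=0$ for all $f\in\FF$.
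\end{thm}
\begin{proof}
First of all, $\CC$ contains the arithmetically definable maps, including the constant ones. If $\Phi$ is basic, then so are
\[
f\oplus g\mapsto\Phi(f)\oplus g,\qquad f\oplus g\mapsto f\oplus\Phi(g),\qquad (f_{n})_{n\in N}\mapsto(\Phi(f_{n}))_{n\in N},
\]
where sequences are coded as single functions. These three constructions commute with composition, so they preserve $\CC$. Composing with arithmetical maps, we see that for $\Phi,\Psi\in\CC$, the following maps belong to $\CC$:
\begin{equation}\label{clos}
f\mapsto\Phi(f)\oplus\Psi(f)\qquad\text{and}\qquad f\mapsto\lambda n.\Phi(\langle n\rangle*f)(0).
\end{equation}

Secondly, a \emph{space} is a set $D$ with a collection of maps $\FF\to D$, called \emph{plots}, that contains the constant maps and is closed under precomposition with members of $\CC$. A \emph{morphism} is a map that sends plots to plots. The plots of a product are the pairs of plots. The space $D\Rightarrow D'$ consists of the morphisms from $D$ to $D'$. A map $q$ into it is a plot if $f\mapsto q(\Phi(f))(p(f))$ is a plot of $D'$ for all $\Phi\in\CC$ and all plots $p$ of $D$. It is immediate from these definitions that evaluation is a morphism and that currying a morphism $D''\times D\to D'$ yields a morphism $D''\to(D\Rightarrow D')$. Hence, typed $\lambda$-terms built from morphisms denote morphisms.

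Let $D_{0}$ be $N$ with the plots $f\mapsto\Phi(f)(0)$ for $\Phi\in\CC$, and put $D_{\sigma\to\tau}:=(D_{\sigma}\Rightarrow D_{\tau})$. The resulting type structure $\M^{\omega}$ contains the combinators. It is extensional, as its higher-type objects are actual functions.

\smallskip

Thirdly, we show that $D_{1}=\FF$ and that its plots are the members of $\CC$. For $q,\Phi\in\CC$ and a plot $p$ of $D_{0}$, the map $f\mapsto q(\Phi(f))(p(f))$ is a plot of $D_{0}$ by the first part of \eqref{clos}. Taking $q$ constant shows that $\FF\subseteq D_{1}$, and then every $q\in\CC$ is a plot of $D_{1}$. Conversely, let $q$ be a plot of $D_{1}$. Taking $\Phi(\langle n\rangle*g)=g$ and $p(\langle n\rangle*g)=n$, we find $\Psi\in\CC$ with $q(g)(n)=\Psi(\langle n\rangle*g)(0)$. Thus $q\in\CC$ by the second part of \eqref{clos}, and taking $q$ constant shows that $D_{1}\subseteq\FF$. Since the identity is a plot of $D_{1}$, the elements of $D_{2}$ are exactly the maps $f\mapsto\Phi(f)(0)$ with $\Phi\in\CC$.

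\smallskip

Finally, by \eqref{clos}, every map $\FF^{i}\times N^{j}\to N$ with an $\Ar_{k}$-definable graph is a morphism. This covers the arithmetical operations, $\mu^{2}$, and $\mathsf{S}^{2}_{k}$. It also covers $\mathbf{R}_{0}$, after converting its function argument to type $1$ by a $\lambda$-term using pairing. By means of $\mu^{2}$, a formula $\theta$ as in the theorem has a characteristic functional in $D_{2}$, which provides $\Phi$. Likewise, a quantifier-free formula in a number variable has its characteristic function in $\FF$, so quantifier-free induction holds. The axiom $\QFAC^{1,0}$ is witnessed using $\mu^{2}$.
\end{proof}

For basic $\Phi$, the formula `$g=\Phi(f)$' is in $\Ar_{k}$. Hence, for any $\Phi\in\CC$, there is $\psi\in\Ar_{k}$ such that
\begin{equation}\label{trace}
\Phi(f)(0)=0\leftrightarrow(\exists X)\psi(f,X),\quad\text{with at most one such $X$ for each $f$.}
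\end{equation}
Indeed, let $\psi$ say that $X$ is the join of the successive values of the basic operators composing $\Phi$, and that the last value vanishes at $0$.

\begin{cor}\label{conserv}
Let $k\geq 1$.
\begin{enumerate}
\item[(i)] $\T_{k}$ is a conservative extension of $\UCA_{k}$.
\item[(ii)] $\CAo{k}+\QFAC^{0,1}$ is a conservative extension of $\SAC{k+1}$.
\item[(iii)] $\CAo{k}+\QFAC^{0,1}+\BOOT$ is a conservative extension of $\SAC{k+1}+\CA{k+1}$.
\end{enumerate}
\end{cor}
\begin{proof}
Each higher-order system proves the associated second-order one, since $\Ar_{k}$-formulas have characteristic functionals. By the completeness theorem, it remains to show that $\M^{\omega}$ satisfies the former if $\M$ satisfies the latter.

By Theorem \ref{lift} and \eqref{trace}, a formula $Y(f,n)=0$ in $\M^{\omega}$ is equivalent to $(\exists X)\psi(n,f,X)$, where $\psi\in\Ar_{k}$ and $X$ is unique. If each $n$ has at most one $f\in2^{\N}$, then it has at most one pair $(f,X)$, and $\UCA_{k}$ provides the set required by $\BOOT_{C}^{-}$. This proves (i). Given $\SAC{k+1}$, the $\Sigma^{1}_{k+1}$-formulas are closed under number quantifiers, so $\psi$ is equivalent to a $\Sigma^{1}_{k+1}$-formula. Thus, $\QFAC^{0,1}$ and $\BOOT$ reduce to choice and comprehension for $\Sigma^{1}_{k+1}$-formulas in $\M$.
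\end{proof}

Item (a) of Theorem \ref{main} now follows. Indeed, $\UCA_{1}$ proves $\CA{2}$ by \eqref{boom} and (i), while the converse follows from (i), (iii), and (F1).

\subsection{Explosions at every level}\label{every}
We answer (Q1). Witnesses cannot be made unique in general, but they can inside $L(X)$. The following theorem refines the argument from \cite[\S VII.5]{simpson} that comprehension passes to $L(X)$.

\begin{thm}\label{inner}
Let $k\geq 2$, let $\M\models\UCA_{k}$, and let $X\in\M$. Then the submodel $\LL:=L(X)^{\M}$ satisfies $\CA{k+1}$.
\end{thm}
\begin{proof}
We argue in $\M$, which satisfies $\CA{2}$. If $\psi$ is $\Pi^{1}_{k}$, then for parameters in $\LL$, the relativisation $\psi^{\LL}$ is equivalent to a $\Pi^{1}_{k}$-formula. Indeed, the innermost two set quantifiers need not be relativised by (L1), and the others are restricted to a $\Sigma^{1}_{2}$-class. By (L3) and (F1), there is a $\Sigma^{1}_{2}$-formula $\lambda(Y,W)$ which only holds if $Y\in\LL$, and which selects exactly one listing $W$ for each such $Y$. By (L1), this $W$ is in $\LL$.

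\smallskip

Since $\LL\models\ACA$, it suffices to show for $0\leq j\leq k$ that $\LL\models\CA{j}$ implies $\LL\models\CA{j+1}$. Let $\psi(n,Y)$ be $\Pi^{1}_{j}$ with parameters in $\LL$, and let $\varphi(n,Y\oplus W)$ be the $\Ar_{k}$-formula
\[
\lambda(Y,W)\wedge\psi^{\LL}(n,Y)\wedge(\forall i)\big((W)_{i}\neq Y\to\neg\psi^{\LL}(n,(W)_{i})\big).
\]
It states that $Y$ is the $<_{X}$-least witness for $n$ and that $W$ is the selected listing. Hence, it has at most one solution for each $n$.

There is a solution whenever some $Y'\in\LL$ satisfies $\psi^{\LL}(n,Y')$. To see this, let $W'$ be a listing of $Y'$. The sets $\{i:\psi^{\LL}(n,(W')_{i})\}$ and $\{(i,i'):(W')_{i}<_{X}(W')_{i'}\}$ exist by $\CA{k}$, so (L2) yields a least witness.

\smallskip

Now apply $\UCA_{k}$ to $\varphi(n,Y\oplus W)\wedge m\in Y$, with the pair $(n,m)$ as number variable. We obtain a sequence $(Y_{n})_{n\in\N}$ in $\M$, where $Y_{n}$ is the least witness for $n$ if there is one, and $\emptyset$ otherwise. There are two cases.

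If this sequence has a $<_{X}$-upper bound, let $W\in\LL$ be a listing of the bound. Then $\LL$ satisfies $(\exists Y)\psi(n,Y)\leftrightarrow(\exists i)\psi(n,(W)_{i})$ for all $n$. The right-hand side defines a set in $\LL$, because $\LL\models\CA{j}$.

If there is no upper bound, use $\SAC{2}$ to choose listings of all $Y_{n}$. Together they enumerate $\LL$, and (L4) provides the required set.
\end{proof}

\begin{cor}\label{four}
Item \textup{(b)} of Theorem \ref{main} holds.
\end{cor}
\begin{proof}
The third system in (b) contains $\T_{k}$. Its $\Pi^{1}_{4}$-theorems are provable in $\CA{k+1}$ by Corollary \ref{conserv}(iii), (F1), and (F2). Next, suppose $\CA{k+1}$ proves $(\forall X)(\exists Y)\psi(X,Y)$ with $\psi\in\Pi^{1}_{2}$. For $k=1$, this sentence is provable in $\T_{k}$ by \eqref{boom}. For $k\geq 2$, let $\M\models\UCA_{k}$ and $X\in\M$. By the theorem, $L(X)^{\M}\models\psi(X,Y)$ for some $Y$, and $\M\models\psi(X,Y)$ by (L1). Thus $\UCA_{k}$, and hence $\T_{k}$, proves the sentence.
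\end{proof}

The contrast between injections and bijections from \cite{count} therefore persists at all levels.
\begin{cor}\label{bij}
For $k\geq 2$, the system $\CAo{k}+\cocode_{1}$ is $\Pi^{1}_{4}$-conservative over $\CA{k}$, while $\CAo{k}+\cocode_{0}$ proves the consistency of $\CA{k}$.
\end{cor}
\begin{proof}
Since $\QFAC^{0,1}$ implies $\cocode_{1}$, the first part follows from Corollary \ref{conserv}(ii) and (F2). The second part follows from Corollary \ref{four}, as $\CA{k+1}$ proves this consistency statement (\cite[\S VII.7]{simpson}).
\end{proof}

\subsection{Unique versus arbitrary witnesses}\label{force}
We answer (Q2) and (Q3) in three steps. In Section \ref{code}, we add a $\Sigma^{1}_{3}$-definable copy of a given graph to $L$. In Section \ref{alike}, we use this to build models of $\Z_{2}$ that agree on $\Sigma^{1}_{k}$-formulas, while infinitely many $\Sigma^{1}_{k+1}$-statements can be switched on independently. In Section \ref{unions}, we take unions of these models.

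\subsubsection{Coding graphs}\label{code}
Here and in Section \ref{alike}, the ground model is $L$, and `countable' has its usual set-theoretic meaning in $L$. A \emph{graph} consists of a set of vertices and a set of \emph{edges} $(m,u,v)$, where $m\in\omega$ is a \emph{label} and $u,v$ are distinct vertices. \emph{Subgraphs} are always induced. An \emph{embedding} is a label-preserving isomorphism onto a subgraph. Our forcing is a variant of almost disjoint coding (\cite{js}).

\smallskip

First of all, let $S$ be the set of triples $(m,\sigma,\tau)$, where $m\in\omega$ and $\sigma,\tau$ are binary strings of equal length. We call $|\sigma|$ the \emph{length} of the triple. By Cohen forcing we mean the finite partial functions from $S$ to $2$. Define $r_{\xi}\subseteq S$ for $\xi<\omega_{1}$ by recursion: let $\gamma_{\xi}$ be the least $\gamma>\xi$ such that $L_{\gamma}$ satisfies $\ZFC$ without power set and contains $(r_{\eta})_{\eta<\xi}$, and let $r_{\xi}$ be the $<_{L}$-least Cohen generic over $L_{\gamma_{\xi}}$. The $\gamma_{\xi}$ are countable and increasing, so the product lemma yields:
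\begin{equation}\label{mutual}
\text{if $\xi_{1}<\dots<\xi_{l}$, then $r_{\xi_{1}},\dots,r_{\xi_{l}}$ are mutually generic over $L_{\gamma_{\xi_{1}}}$.}
\end{equation}
The recursion is $\Sigma_{1}$ over $L_{\omega_{1}}$. Hence, a single $\Sigma^{1}_{2}$-formula defines $R:=\{r_{\xi}:\xi<\omega_{1}\}$ in $L$ and in all its ccc extensions.

For $x,y\in2^{\omega}$, an \emph{$m$-certificate} for $(x,y)$ is an infinite $d\subseteq\omega$ such that
\[
(\forall r\in R)\big[(m,x\res n,y\res n)\in r\text{ for all but finitely many }n\in d\big].
\]
This is a $\Pi^{1}_{2}$-property. Thus, the formula $\Edge(m,x,y)$, stating that $(x,y)$ has an $m$-certificate, is $\Sigma^{1}_{3}$.

\smallskip

Secondly, the following forcing adds a real for each vertex and a certificate for each edge.
\begin{defi}
Let $A$ be a graph. A condition $p\in\PP(A)$ assigns a binary string $x_{u}^{p}$ to each vertex $u$, and a binary string $d_{e}^{p}$ and a finite set $F_{e}^{p}\subseteq\omega_{1}$ to each edge $e$. These data are empty outside a finite set of vertices and edges, called the \emph{support}. If $e=(m,u,v)$ and $d_{e}^{p}(n)=1$, we require $|x_{u}^{p}|,|x_{v}^{p}|\geq n$ and put
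\[
t^{p}(e,n):=(m,x_{u}^{p}\res n,x_{v}^{p}\res n).
\]
We let $q\leq p$ if each string of $q$ extends the corresponding string of $p$, and for all edges $e$ we have $F_{e}^{q}\supseteq F_{e}^{p}$ and
\begin{equation}\label{order}
t^{q}(e,n)\in r_{\xi}\quad\text{whenever $\xi\in F_{e}^{p}$, $n\geq|d_{e}^{p}|$, and $d_{e}^{q}(n)=1$.}
\end{equation}
\end{defi}
If two conditions have the same strings on the intersection of their supports, their coordinatewise union extends both. Hence, $\PP(A)$ is ccc by the $\Delta$-system lemma. Isomorphisms of graphs induce isomorphisms of the associated forcings.

For a subgraph $C$ of $A$, we view $\PP(C)$ as a subset of $\PP(A)$, and write $p\res C$ for the restriction of $p$ to the vertices and edges of $C$. Then $p\leq p\res C$. Moreover, any $q\leq p\res C$ in $\PP(C)$ is compatible with $p$: use $q$ on $C$ and $p$ elsewhere. Thus, $\PP(C)$ is a complete subforcing, and a generic $G\subseteq\PP(A)$ yields a generic $G_{C}:=G\cap\PP(C)$. By the ccc, each real of $L[G]$ lies in $L[G_{C}]$ for some countable $C$.

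The filter $G$ determines reals $x_{u}$, which are pairwise distinct by density, and sets $d_{e}:=\{n:(\exists p\in G)(d^{p}_{e}(n)=1)\}$.

\smallskip

Thirdly, the essential point is that no unintended pair receives a certificate.
\begin{thm}\label{coding}
Let $G\subseteq\PP(A)$ be generic over $L$. In $L[G]$, we have $\Edge(m,x,y)$ if and only if $(x,y)=(x_{u},x_{v})$ for some edge $(m,u,v)$ of $A$.
\end{thm}
\begin{proof}
For the reverse implication, let $e=(m,u,v)$ be an edge and $p$ a condition. By \eqref{mutual}, there are arbitrarily long triples $(m,\sigma,\tau)$ with $\sigma\supseteq x_{u}^{p}$ and $\tau\supseteq x_{v}^{p}$ that lie in $r_{\xi}$ for all $\xi\in F_{e}^{p}$. We may then extend $x_{u}^{p},x_{v}^{p}$ to $\sigma,\tau$, and extend $d_{e}^{p}$ by zeros followed by a $1$ in position $|\sigma|$. Hence, $d_{e}$ is infinite. Since any $\xi$ can be added to $F_{e}^{p}$, \eqref{order} shows that $d_{e}$ is an $m$-certificate for $(x_{u},x_{v})$.

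\smallskip

For the forward implication, suppose $d$ is an $m$-certificate for a pair $(x,y)$ not of the stated form. The same then holds in $L[G_{C}]$ for some countable $C$, so we may assume that $A$ is countable. Fix names $\dot{x},\dot{y},\dot{d}$ and a condition $p_{0}$ forcing our supposition.

In $L$, take a large regular $\theta$ and a countable $H\prec L_{\theta}$ containing $A$, $\PP(A)$, $p_{0}$, and the names. For $\delta:=H\cap\omega_{1}$, we have $H\cap L_{\omega_{1}}=L_{\delta}$ by condensation. Choose $p\leq p_{0}$ and $n_{0}$ with
\begin{equation}\label{promise}
p\Vdash(\forall n\in\dot{d})\big(n\geq n_{0}\to(m,\dot{x}\res n,\dot{y}\res n)\in r_{\delta}\big).
\end{equation}
Let $\delta=\xi_{1}<\dots<\xi_{l}$ list $\delta$ and the larger ordinals occurring in the sets $F_{e}^{p}$. Let $p^{-}$ result from $p$ by deleting these ordinals. Then $p^{-}\in H$. Moreover, $p^{-}\leq p_{0}$, since all $F_{e}^{p_{0}}$ are subsets of $\delta$. Let $E\in H$ be the finite set of edges in the support of $p$, and for $q\leq p^{-}$ put
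\[
\mathrm{new}(q):=\{t^{q}(e,n):e\in E,\ n\geq|d_{e}^{p^{-}}|,\ d_{e}^{q}(n)=1\}.
\]
Let $D$ be the set of tuples $(c_{1},\dots,c_{l})$ of Cohen conditions for which there are $q\leq p^{-}$, $n\geq n_{0}$, and $\sigma,\tau\in2^{n}$ such that:
\begin{enumerate}
\item[(i)] $q$ forces $n\in\dot{d}$, $\dot{x}\res n=\sigma$, and $\dot{y}\res n=\tau$,
\item[(ii)] $c_{1}(m,\sigma,\tau)=0$,
\item[(iii)] $c_{i}(t)=1$ for all $1\leq i\leq l$ and $t\in\mathrm{new}(q)$.
\end{enumerate}
This definition only has parameters in $H$, and the members of $D$ are hereditarily finite. Hence, $D\in H\cap L_{\omega_{1}}\subseteq L_{\gamma_{\delta}}$.

\smallskip

We claim that $D$ is dense. Given $(c_{1},\dots,c_{l})$, let $n_{1}\geq n_{0}$ exceed the lengths of all triples in their domains. Extend $p^{-}$ by padding the strings $d_{e}^{p^{-}}$ for $e\in E$ with zeros, up to length at least $n_{1}$. The resulting condition is below $p_{0}$. It therefore forces that $\dot{d}$ is infinite and that $(\dot{x},\dot{y})$ differs from the finitely many pairs $(x_{u},x_{v})$ with $(m,u,v)\in E$. Hence, it has an extension $q$ satisfying (i) for some $n\geq n_{1}$ and $\sigma,\tau$, such that
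\[
|x_{u}^{q}|,|x_{v}^{q}|\geq n\quad\text{and}\quad(\sigma,\tau)\neq(x_{u}^{q}\res n,x_{v}^{q}\res n)\qquad\text{for all }(m,u,v)\in E.
\]
In particular, $(m,\sigma,\tau)\notin\mathrm{new}(q)$. This triple has length at least $n_{1}$, and by the padding, so do those in $\mathrm{new}(q)$. We can thus extend the $c_{i}$ to satisfy (ii) and (iii), proving the claim.

\smallskip

By \eqref{mutual}, the generic $(r_{\xi_{1}},\dots,r_{\xi_{l}})$ meets $D$. Let $q,n,\sigma,\tau$ be associated witnesses. Then $(m,\sigma,\tau)\notin r_{\delta}$ and $\mathrm{new}(q)\subseteq r_{\xi_{i}}$ for all $i$. Define $q^{+}\leq q$ by enlarging each $F_{e}^{q}$ to $F_{e}^{q}\cup F_{e}^{p}$. We also have $q^{+}\leq p$: for $\xi<\delta$, \eqref{order} holds since $q\leq p^{-}$, and for $\xi=\xi_{i}$, it holds since $\mathrm{new}(q)\subseteq r_{\xi_{i}}$. Now (i) contradicts \eqref{promise}.
\end{proof}

\subsubsection{Graphs that look alike}\label{alike}
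For a subgraph $C$ of the graph we force with, let $\M[C]$ be the $\omega$-model $\mathcal{P}(\omega)\cap L[G_{C}]$. We give a combinatorial criterion for two such models to agree up to a given level.

\begin{defi}
Write $A\trianglelefteq_{0}B$ if $A$ is a subgraph of $B$. Write $A\trianglelefteq_{j+1}B$ if moreover, for each countable subgraph $C$ of $A$, there is an embedding $h:B\to A$ which is the identity on $C$ and satisfies $h[B]\trianglelefteq_{j}A$.
\end{defi}
By induction on $j$, these relations are reflexive and invariant under isomorphism, and $\trianglelefteq_{j+1}$ implies $\trianglelefteq_{j}$.

\begin{thm}\label{elem}
If $A\trianglelefteq_{j}B$, then $\PP(B)$ forces $\M[A]\prec_{j+2}\M[B]$.
\end{thm}
\begin{proof}
The case $j=0$ is Shoenfield's absoluteness theorem. Assume the result for $j$ and let $A\trianglelefteq_{j+1}B$. Then $\M[A]\prec_{j+2}\M[B]$ is forced, so $\Sigma^{1}_{j+3}$-formulas persist upwards.

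Suppose $p\in\PP(B)$ forces that a $\Sigma^{1}_{j+3}$-formula $\theta(\dot{z})$ is true in $\M[B]$ and false in $\M[A]$. We may assume that $\dot{z}$ is a $\PP(C)$-name for a countable subgraph $C$ of $A$, and that $p\res A\in\PP(C)$. Every extension of $p\res A$ in $\PP(A)$ is compatible with $p$, so $p\res A\Vdash_{\PP(A)}\neg\theta(\dot{z})$.

Let $h$ be an embedding for $C$ as in the definition. The induced isomorphism from $\PP(B)$ to $\PP(h[B])$ fixes $\dot{z}$, whence $h(p)\Vdash_{\PP(h[B])}\theta(\dot{z})$. The induction hypothesis for $h[B]\trianglelefteq_{j}A$ and upward persistence give $h(p)\Vdash_{\PP(A)}\theta(\dot{z})$. However, $h(p)\leq h(p\res A)=p\res A$, a contradiction.
\end{proof}

Next, we use uncountable versions of the back-and-forth trees from computable structure theory (see e.g.\ \cite{hw}). For $s,i\in\omega$, define rooted trees $U_{i}^{s}\subseteq V_{i}^{s}$ with a common root as follows. Edges point away from the root, and those leaving the root of $U_{i}^{s}$ or $V_{i}^{s}$ have label $\langle s,i\rangle$.
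\begin{itemize}
\item $U_{0}^{s}$ is a single vertex, and $V_{0}^{s}$ attaches $\omega_{1}$ leaves to it.
\item $U_{i+1}^{s}$ is a root with $\omega_{1}$ copies of $V_{i}^{s}$ attached.
\item $V_{i+1}^{s}$ is $U_{i+1}^{s}$ with, in addition, $\omega_{1}$ copies of $U_{i}^{s}$ attached to the root.
\end{itemize}

\begin{thm}\label{family}
Let $k\geq 2$. There is a parameter-free $\Sigma^{1}_{k+1}$-formula $\chi(s)$ such that some ccc extension of $L$ contains a family $(\M_{a})$, indexed by the recursive sets $a\subseteq\omega$, with the following properties for all indices $a\subseteq b$.
\begin{enumerate}
\item[(M1)] $\M_{a}$ is a $\beta$-model of $\Z_{2}$ and of the full scheme of countable choice.
\item[(M2)] $\M_{a}\prec_{k}\M_{b}$.
\item[(M3)] Any subset of $\omega$ definable over $\M_{b}$ with parameters in $\M_{a}$ is in $\M_{a}$.
\item[(M4)] $\M_{a}\models\chi(s)$ if and only if $s\in a$.
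\end{enumerate}
\end{thm}
\begin{proof}
Put $j:=k-2$. Let $A_{a}$ be the disjoint union of the trees $V_{j}^{s}$ for $s\in a$ and $U_{j}^{s}$ for $s\notin a$. These are subgraphs of $A_{\omega}$. Force with $\PP(A_{\omega})$ and put $\M_{a}:=\M[A_{a}]$. Then (M1) holds, as $\M_{a}$ consists of the reals of an inner model of $\ZFC$.

\smallskip

For (M2), suppose $B_{\alpha}\trianglelefteq_{i}B'_{\alpha}$ for all $\alpha$ in some index set. Then the disjoint unions are related by $\trianglelefteq_{i}$ as well. This remains true if we add to both unions a new root, with an edge to one chosen vertex of each $B_{\alpha}$. Both facts follow by induction on $i$: given $C$, combine embeddings of the summands that fix $C\cap B_{\alpha}$ and the chosen vertex. By Theorem \ref{elem}, it therefore suffices to prove $U_{i}^{s}\trianglelefteq_{i}V_{i}^{s}$ for all $i$.

The case $i=0$ is trivial. Let $C\subseteq U_{i+1}^{s}$ be countable. Split the copies of $V_{i}^{s}$ that are attached to the root and disjoint from $C$ into two classes $K_{0},K_{1}$ of size $\omega_{1}$. Define $h:V_{i+1}^{s}\to U_{i+1}^{s}$ as follows. It fixes the root and the copies that meet $C$. It maps the copies in $K_{0}\cup K_{1}$ isomorphically onto those in $K_{0}$. Finally, it matches the additional copies of $U_{i}^{s}$ bijectively with the members of $K_{1}$, using the inclusion $U_{i}^{s}\subseteq V_{i}^{s}$. Then $h[V_{i+1}^{s}]\trianglelefteq_{i}U_{i+1}^{s}$ by the induction hypothesis, reflexivity, and the previous paragraph.

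\smallskip

For (M3), the part of $A_{b}$ outside $A_{a}$ consists, for each $s\in b\setminus a$, of $\omega_{1}$ isomorphic subtrees attached to the root of the $s$-th tree. We count the attaching edge as part of the subtree. Let $p,p'\in\PP(A_{b})$ satisfy $p'\leq p\res A_{a}$. By permuting the subtrees, we find an automorphism $\pi$ of $A_{b}$, fixing $A_{a}$ pointwise, such that none of them meets the supports of both $\pi(p)$ and $p'$. Then $p'$, together with the part of $\pi(p)$ outside $A_{a}$, is a common extension of $p'$ and $\pi(p)$.

Since $\pi$ fixes all $\PP(A_{a})$-names $\dot{z}$, it follows that if $p$ forces an $\Ltwo$-formula $\psi(n,\dot{z})$ in $\PP(A_{b})$, then so does $p\res A_{a}$. Consequently,
\[
\{n:\M_{b}\models\psi(n,z)\}=\{n:(\exists q\in G_{A_{a}})(q\Vdash_{\PP(A_{b})}\psi(n,\dot{z}))\}\in L[G_{A_{a}}].
\]

For (M4), define
\begin{align*}
\theta_{0}(s,x)&\equiv(\exists y)\Edge(\langle s,0\rangle,x,y),\\
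\theta_{i+1}(s,x)&\equiv(\exists y)\big(\Edge(\langle s,i+1\rangle,x,y)\wedge\neg\theta_{i}(s,y)\big),
\end{align*}
and $\chi(s)\equiv(\exists x)\theta_{j}(s,x)$. Then $\theta_{i}$ is $\Sigma^{1}_{i+3}$, so $\chi$ is $\Sigma^{1}_{k+1}$. Apply Theorem \ref{coding} to $A_{a}$ and recall that the $x_{u}$ are distinct. By induction on $i$, the formula $\theta_{i}(s,x_{u})$ is true in $\M_{a}$ if the full subtree of $A_{a}$ at $u$ is a copy of $V_{i}^{s}$, and false if it is a copy of $U_{i}^{s}$. Edges with label $\langle s,j\rangle$ can only leave the root of the $s$-th tree, so (M4) follows.
\end{proof}

\subsubsection{Unions of models}\label{unions}
We now take unions of the $\M_{a}$ along collections of indices that the ambient model of set theory cannot see.

\smallskip

Fix $k\geq 2$. Let $\Gamma$ be a finite fragment of $\ZFC$ together with the sentence asserting that a family with (M1)--(M4) exists. We take the fragment large enough to prove that well-founded relations have rank functions, to develop arithmetic and the satisfaction relation for set structures, and to form the sets $\{i:\mathcal{N}_{i}\models\theta\}$ for indexed families of structures. By Theorem \ref{family}, reflection, and forcing over countable models, $\Gamma$ has a countable transitive model.

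Let $\W$ be \emph{any} model of $\Gamma$, and fix a family $(\M_{a})$ in $\W$. Each $\M_{a}$ yields an actual $\Ltwo$-structure with numbers $\omega^{\W}$. Properties (M1)--(M4) hold for these structures and for standard formulas, except that they need not be $\beta$-models if $\W$ is ill-founded. For a non-empty collection $\II$ of indices that is directed under inclusion, but need not belong to $\W$, put $\M_{\II}:=\bigcup_{a\in\II}\M_{a}$.

\begin{thm}\label{union}
We have $\M_{a}\prec_{k}\M_{\II}\prec_{k}\M_{\omega}$ for $a\in\II$. The model $\M_{\II}$ satisfies $\UCA_{k}$, and it satisfies $\chi(s)$ if and only if $s$ belongs to some $a\in\II$. If $\W$ is transitive, then $\M_{\II}$ is a $\beta$-model.
\end{thm}
\begin{proof}
We prove $\M_{a}\prec_{j}\M_{\II}$ for all $a\in\II$ by induction on $j\leq k$. Upward persistence is immediate from the induction hypothesis. Conversely, a witness to a $\Sigma^{1}_{j}$-formula true in $\M_{\II}$ lies in some $\M_{b}$ with $a\subseteq b\in\II$. The formula then holds in $\M_{b}$ by the induction hypothesis, and in $\M_{a}$ by (M2). Since also $\M_{a}\prec_{k}\M_{\omega}$ for all $a$, we get $\M_{\II}\prec_{k}\M_{\omega}$.

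Thus, an $\Ar_{k}$-formula has the same truth value in all these models, provided they contain its parameters. In particular, $\M_{\II}\models\CA{k}$, and $\chi(s)$ holds in $\M_{\II}$ if and only if it holds in $\M_{a}$ for some $a\in\II$. The claim about $\chi$ now follows from (M4). A transitive $\W$ is correct about well-foundedness, so the claim about $\beta$-models follows from (M1).

\smallskip

Finally, let $\varphi(n,X)\in\Ar_{k}$ have parameters in $\M_{a}$, where $a\in\II$, and at most one solution in $\M_{\II}$ for each $n$. A solution $X$ for $n$ lies in some $\M_{b}$ with $a\subseteq b\in\II$, and it is the unique solution there. Hence, $X\in\M_{a}$ by (M3). The set required by $\UCA_{k}$ is therefore $\{n:\M_{a}\models(\exists X)\varphi(n,X)\}$, which is in $\M_{a}$ by (M1).
\end{proof}

By the proof of Corollary \ref{conserv}, the type structure $(\M_{\II})^{\omega}$ is a model of $\T_{k}$.

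\begin{cor}\label{nodelta}
For $k\geq 2$, there is a model of $\T_{k}$ whose second-order part is a $\beta$-model that does not satisfy $\DelCA{k+1}$.
\end{cor}
\begin{proof}
Take $\W$ countable and transitive, and take $Z\subseteq\omega$ outside $\W$. Let $\II$ consist of the finite subsets of $\{2n:n\in Z\}\cup\{2n+1:n\notin Z\}$. In $\M_{\II}$, both $\chi(2n)$ and $\neg\chi(2n+1)$ define $Z$. However, $Z\notin\M_{\II}$, since $\M_{\II}\subseteq\W$.
\end{proof}

To obtain the remaining axioms of $\T_{k}^{+}$, we take the union along a cut and use overspill.
\begin{thm}\label{cut}
Let $\W$ contain a linear order $I$ and a $\subseteq$-increasing family of indices $(a_{i})_{i\in I}$. Let $J$ be a non-empty initial segment of $I$ that is not a set in $\W$, and put $\II:=\{a_{i}:i\in J\}$. Then $(\M_{\II})^{\omega}$ satisfies $\T_{k}^{+}$.
\end{thm}
\begin{proof}
Write $\M:=\M_{\II}$ and $\M_{i}:=\M_{a_{i}}$. Thus $\M_{i}\subseteq\M$ for $i\in J$, and $\M\subseteq\M_{i}$ for $i\notin J$.

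By Theorem \ref{lift}, an instance of $\QFAC^{0,1}$, $\ENC$, or $\opn$ is given by an operator $\Phi\in\CC$. Fix $i_{0}\in J$ such that $\M_{i_{0}}$ contains the finitely many parameters in the definition of $\Phi$. This definition also yields an operator on $\M_{i}$ for each $i\geq i_{0}$. By the absoluteness of $\Ar_{k}$-formulas, all these operators agree with $\Phi$ on common arguments, and we denote them by $\Phi$ as well.

For an $\Ltwo$-sentence $\theta$ with parameters in $\M_{i_{0}}$, the set $\{i\geq i_{0}:\M_{i}\models\theta\}$ is in $\W$. It can therefore equal neither $\{i\in J:i\geq i_{0}\}$ nor $I\setminus J$. This has the following consequences.
\begin{enumerate}
\item[(O)] If $\M_{i}\models\theta$ for all $i\in J$ with $i\geq i_{0}$, then $\M_{i}\models\theta$ for some $i\notin J$.
\item[(U)] If $\M_{i}\models\theta$ for all $i\notin J$, then $\M_{i}\models\theta$ for some $i\in J$ with $i\geq i_{0}$.
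\end{enumerate}

For $\QFAC^{0,1}$, suppose $\M\models(\forall n)(\exists f)(\Phi(\langle n\rangle*f)(0)=0)$. This sentence passes up to all $\M_{i}$ with $i\notin J$. By (U), it holds in some $\M_{i}\subseteq\M$. Now (M1) provides a choice sequence in $\M_{i}$, which is also one in $\M$.

\smallskip

For $\ENC$, suppose $\M\models(\forall n)(\exists m)(\forall f)(\Phi(\langle n,m\rangle*f)(0)=0)$. This sentence passes down to all $\M_{i}$ with $i_{0}\leq i\in J$. By (O), it holds in some $\M_{i}\supseteq\M$. Let $g(n)$ be the least suitable $m$ in the sense of this $\M_{i}$. Then $g\in\M_{i_{0}}$ by (M3). Since $g(n)$ works for all $f\in\M_{i}$, it works for all $f\in\M$.

\smallskip

For $\opn$, suppose $O=\{x\in\R:\Phi(x)(0)=0\}$ is open in $\M$. Consider the sentence stating that each $x\in O$ lies in a rational open interval all of whose points are in $O$. Its quantifiers over reals are all universal, so it passes down to all $\M_{i}$ with $i_{0}\leq i\in J$. By (O), it holds in some $\M_{i}\supseteq\M$. Let $Z$ be the set of rational open intervals contained in $O$ in the sense of this $\M_{i}$. Then $Z\in\M_{i_{0}}$ by (M3). We have $x\in O\leftrightarrow x\in\bigcup Z$ for all reals $x$ of $\M_{i}$, and in particular for those of $\M$.
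\end{proof}

\begin{cor}\label{nopi}
For $k\geq 2$, there is a model of $\T_{k}^{+}$ whose second-order part is a $\beta$-model that does not satisfy $\CA{k+1}$.
\end{cor}
\begin{proof}
Take $\W$ countable and transitive, and let $(q_{s})_{s\in\omega}$ be a recursive enumeration of $I:=\Q$. Put $a_{i}:=\{s:q_{s}\leq i\}$ and let $J$ be a Dedekind cut outside $\W$. By Theorem \ref{union}, $\chi$ defines $\{s:q_{s}\in J\}$ in $\M_{\II}$. This set is not in $\W$, and hence not in $\M_{\II}$.
\end{proof}

\begin{cor}\label{sharp}
For $k\geq 2$, some $\Sigma^{1}_{k+2}$-theorem of $\CA{k+1}$ is unprovable in $\T_{k}^{+}$.
\end{cor}
\begin{proof}
Let $\rho(n)$ be the arithmetical formula expressing that $n$ codes a proof of a contradiction from $\Gamma$. Consider
\begin{equation}\label{sent}
\neg\chi(0)\vee(\exists n)\big(\chi(n)\wedge\neg\chi(n+1)\big)\vee(\forall n)\neg\rho(n)\vee(\exists n)\big(\rho(n)\wedge\chi(n)\big).
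\end{equation}
Over $\ACA$, this is equivalent to a $\Sigma^{1}_{k+2}$-sentence. It follows from induction for $\chi$, which is available in $\CA{k+1}$.

As $\Gamma$ is consistent, G\"odel's second incompleteness theorem yields a model $\W$ of $\Gamma+(\exists n)\rho(n)$. No standard number satisfies $\rho$, so $\omega^{\W}$ is nonstandard. Apply Theorem \ref{cut} with $I:=\omega^{\W}$, $a_{i}:=\{0,\dots,i\}$, and $J$ the standard cut. In $\M_{\II}$, the formula $\chi$ holds exactly for the standard numbers. Hence, all four disjuncts of \eqref{sent} are false.
\end{proof}

Corollaries \ref{nodelta}, \ref{nopi}, and \ref{sharp} complete the proof of Theorem \ref{main}. Since they cover all $k\geq 2$, they also settle (Q3).

\begin{cor}\label{ztwo}
The system $\Z_{2}^{\omega}+\cocode_{0}$ proves neither $\DCA$ nor $\ENC$. The system $\Z_{2}^{\omega}+\cocode_{0}+\QFAC^{0,1}+\ENC+\opn$ does not prove $\BOOT$. Both statements remain true if we add induction for all formulas.
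\end{cor}
\begin{proof}
A proof in $\Z_{2}^{\omega}$ only uses $\CAo{k}$ for some $k\geq 2$. Over the latter, $\DCA$ implies $\DelCA{k+1}$ and $\BOOT$ implies $\CA{k+1}$. Moreover, $\ENC$ implies $\DCA$, by choosing for each $n$ the one of the two existential formulas that fails. Now apply Corollaries \ref{nodelta} and \ref{nopi}.
\end{proof}

\noindent
To summarise, we have obtained the following answers.
\begin{enumerate}
\item[(A0)] The second-order part of $\T_{k}$ is $\UCA_{k}$ (Cor.\ \ref{conserv}).
\item[(A1)] For $\Pi^{1}_{4}$-sentences, $\cocode_{0}$ adds exactly one level of comprehension for every $k\geq 1$ (Cor.\ \ref{four}), while $\cocode_{1}$ adds nothing for $k\geq 2$ (Cor.\ \ref{bij}).
\item[(A2)] The system $\T_{k}$ proves $\CA{k+1}$ only for $k=1$, and the same holds for $\T_{k}^{+}$ (Cor.\ \ref{nopi}).
\item[(A3)] The gap between $\cocode_{0}$ and $\BOOT$ persists over $\Z_{2}^{\omega}+\QFAC^{0,1}$ (Cor.\ \ref{ztwo}).
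\end{enumerate}

\subsection{Related results in second-order arithmetic and set theory}
We close with a purely second-order consequence, a comparison with earlier forcing constructions, and an open question.

\smallskip

First of all, the \emph{$\Sigma^{1}_{n}$-separation scheme} states that any two disjoint $\Sigma^{1}_{n}$-classes of numbers are separated by a set. For $n=1$, it is equivalent to $\ATR$ (\cite[V.5.1]{simpson}), and for $n=2$, to $\CA{2}$ (see \cite[\S VII.6]{simpson}). For $n=k+1$, it follows from $\CAo{k}+\ENC$, by choosing for each number one of the two classes that omits it. Thus, Corollary \ref{nopi} shows that for every $n\geq 3$, there is a $\beta$-model of $\Sigma^{1}_{n}$-separation and $\SAC{n}$ in which $\CA{n}$ fails. Separation and comprehension therefore coincide only for $n=2$.

\smallskip

Secondly, the idea of making a prescribed generic object projectively definable goes back to Jensen--Solovay (\cite{js}) and Harrington (\cite{harr}). The closest relative of Theorem \ref{coding} known to us is the uniqueness of generics for tree iterations of Jensen forcing, which Friedman, Gitman, and Kanovei use to separate countable from dependent choice (\cite{fgk}). Kanovei and Lyubetsky separate choice schemes at prescribed projective levels in \cite{kl}. In \cite{klsep}, they force the separation \emph{property} for effective $\Sigma^{1}_{n}$-classes, which concerns the definability of separating sets rather than their existence. Unions of generic extensions that each contain only some of the witnesses are familiar from Steel forcing (\cite{steel}).

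\smallskip

Finally, the class $\Pi^{1}_{4}$ in Theorem \ref{main}(b) is optimal for $k=2$. For $k\geq 3$, we do not know whether $\T_{k}$ proves all $\Sigma^{1}_{4}$-theorems, or even all $\Pi^{1}_{k+2}$-theorems, of $\CA{k+1}$.

\end{document}
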